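\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,natbib}
\usepackage[letterpaper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\s}{\succcurlyeq}
\newcommand{\hd}[1]{\medskip\noindent\textbf{#1}\ $\bullet$\ }
\newcommand{\ax}[2]{\medskip\noindent\textbf{A#1}---\textsc{#2}.\ }

\title{Pooling Observations: A Short Proof of the\\
Expected Identification Value Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the theorem of Payr\'o and Piermont that Expected Utility,
Monotonicity, Structural Invariance and Identification Separability
characterize the analysts who rank experiments by \emph{expected
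identification value}. We give a short, self-contained proof of both
directions under the original hypotheses. The representation is a system of
linear equations, one per experiment. A telescoping sum solves any finitely
many of them in closed form, and extending a linear functional then solves
them all.
\end{abstract}

\section{Introduction}

This paper gives a short proof of the main theorem of \citet{PP}, henceforth
PP. In their model, an analyst learns about a subject's utility by offering him
a menu and observing, perhaps coarsely, what he chooses. PP show that her
ranking of such experiments obeys four axioms exactly when she attaches a value
$\tau(W)$ to learning that the utility lies in $W$, and maximizes the
expectation of that value under her prior $\mu$.

\hd{Discussion of the Proof}
The difficulty is that preferences assign values to whole experiments, while
$\tau$ must assign values to single observations, consistently across all
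experiments. Our proof rests on two facts.

First, any finitely many experiments can be imitated by pooling the
observations of a single, finer experiment. By Identification Separability, the
losses from pooling disjoint groups of observations add up. Hence the index
\[
\tau(W)=\text{value of the fine experiment}
-\frac{\text{loss from pooling within }W}{\mu(W)}
\]
gives each of these experiments its correct value. Second, giving an experiment
its correct value is a linear equation in finitely many values of $\tau$, and a
system of such equations is solvable as soon as its finite subsystems are.

\hd{An Example}
Suppose each element of the menu $\{a,b,c,d\}$ is chosen with probability
$\frac14$, and that observing the choice perfectly is worth $10$. Say the
analyst loses $1$ if she cannot tell $a$ from $b$, and loses $3$ if she cannot
tell $c$ from $d$. Identification Separability implies that she loses $4$ if
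she can make neither distinction. The formula assigns $10$ to each exact
observation, $8$ to ``$a$ or $b$,'' and $4$ to ``$c$ or $d$.'' Taking
expectations returns the values $9$, $7$ and $6$ of the three coarser
experiments.

\hd{Outline}
After discussing earlier work, we recall the model in Section~\ref{sec:model}
and the axioms and theorem in Section~\ref{sec:axioms}.
Section~\ref{sec:remarks} makes two remarks on the method. The proof is in the
Appendix.

\subsection{Related Literature}

The model, the axioms and Theorem~\ref{thm:rep} are due to PP, and theirs is
the only earlier proof we know. It transfers the preference to a function on
partitions of the utility space, and obtains additivity across cells from
Theorem~3.2 of \citet{GLa}. The resulting set function need not vanish on null
events, so it must be corrected before it can be divided by $\mu$. The
correction uses an extension theorem for finitely additive measures
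\citep[Theorem~3.2.5]{Rao}, the Boolean prime ideal theorem, and a second
result of Gilboa and Lehrer. A third result of theirs handles monotonicity.

We use none of these results and none of PP's five lemmas. Additivity is proved
directly. No correction is needed, because null events never enter our
equations. The only outside fact we use is that a linearly independent set
extends to a basis. The whole argument, including the converse that PP leave
implicit, is shorter than their reduction to the results just listed.

The ingredients have precedents. The idea that an exchange identity between
partitions characterizes additivity across cells belongs to
\citet{GLa}.\footnote{We rely on PP for the statements and numbering of the
results in that paper, and claim no priority over its proof techniques.}
\citet{AL} study the corresponding question for stochastic signals. On a finite
set, it is known that an additive partition function is determined by its
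values on partitions with at most one non-singleton cell; see \citet{GLb} and
the summary in \citet[Section~III]{Rossi}. Lemma~\ref{lem:pool} is a form of
this fact, and is also close to the branching property of information measures
\citep{Ng}. Lemma~\ref{lem:linear} is standard linear algebra, and checking
linear relations on a common subdivision is a familiar way to extend valuations
in geometry. Our contribution is to apply these ideas directly to the equations
for $\tau$, which yields additivity, invariance to null sets and the
normalization together.

\section{General Model}\label{sec:model}

\subsection{Preliminaries}

Fix a set $Z$ of alternatives, a set $\U$ of functions $u:Z\to\R$, an algebra
$\Omega$ of subsets of $\U$, called \emph{events}, and a probability $\mu$ on
$\Omega$. Finite additivity of $\mu$ suffices. A \emph{menu} is a nonempty
finite set $A\subseteq Z$. For $B\subseteq A$, put
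\[
W_{A,B}=\{u\in\U \mid \text{some element of $B$ maximizes $u$ over $A$}\}.
\]
Directly from this definition,
\begin{equation}\label{eq:union}
W_{A,A}=\U \qquad\text{and}\qquad W_{A,B\cup C}=W_{A,B}\cup W_{A,C}.
\end{equation}
An \emph{experiment} $(A,\PP)$ consists of a menu and a partition of it such
that
\begin{itemize}
\item[(E1)] $W_{A,P}\in\Omega$ for every $P\in\PP$;
\item[(E2)] $\mu(W_{A,P}\cap W_{A,Q})=0$ for distinct $P,Q\in\PP$.
\end{itemize}
The analyst sees which cell $P$ contains the subject's choice. The events
$W_{A,P}$, $P\in\PP$, are the experiment's \emph{identifiable sets}.

Two finite collections of events are \emph{$\mu$-equivalent} if each non-null
member $W$ of either has a counterpart $V$ in the other with
$\mu(W)=\mu(W\cap V)=\mu(V)$, that is, with $\mu(W\triangle V)=0$. The set $\E$
of available experiments is assumed to be \emph{rich}:
\begin{itemize}
\item[(R1)] if $(A,\Q)\in\E$ and $\PP$ coarsens $\Q$, then $(A,\PP)\in\E$;
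\item[(R2)] every finite partition of $\U$ into events is $\mu$-equivalent to
the collection of identifiable sets of some experiment in $\E$.
\end{itemize}
The primitive is a preference $\s$ over finitely supported lotteries $\pi$ on
$\E$.

\subsection{Representation}

The preference has an \emph{expected identification value representation} if it
is represented by
\begin{equation}\label{eq:rep}\tag{$\star$}
F(\pi)=\sum_{(A,\PP)}\pi(A,\PP)\sum_{P\in\PP}\tau(W_{A,P})\,\mu(W_{A,P})
\end{equation}
for some $\tau:\Omega\to\R$ with the following properties:
\begin{itemize}
\item[(T1)] for all events $W\subseteq V$ with $\mu(V)>0$,
\[
\tau(W)\,\mu(W\mid V)+\tau(V\setminus W)\,\bigl(1-\mu(W\mid V)\bigr)\ge\tau(V),
\]
and the two sides are equal if $\mu(W)=0$;
\item[(T2)] $\tau(\U)=0$.
\end{itemize}
Thus further information never hurts on average, and learning nothing is worth
zero.

\section{Normative Principles}\label{sec:axioms}

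Let $\PP$ and $\Q$ partition $A$, and let $B$ be both a union of cells of $\PP$
and a union of cells of $\Q$. Write $\PP_B\Q$ for the partition made of the
cells of $\PP$ inside $B$ and the cells of $\Q$ outside $B$. The four axioms of
PP follow. Each applies whenever the experiments it names belong to $\E$.

\ax{1}{Expected Utility}
For some $v:\E\to\R$, the map $\pi\mapsto\sum_e\pi(e)v(e)$ represents $\s$.

\ax{2}{Monotonicity}
If $\PP$ refines $\Q$, then $(A,\PP)\s(A,\Q)$.

\ax{3}{Structural Invariance}
Experiments with $\mu$-equivalent collections of identifiable sets are
indifferent.

\ax{4}{Identification Separability}
For $\PP$, $\Q$ and $B$ as above,
\[
\tfrac12(A,\PP)+\tfrac12(A,\Q)\ \sim\ \tfrac12(A,\PP_B\Q)+\tfrac12(A,\Q_B\PP).
\]

\begin{theorem}[Payr\'o and Piermont]\label{thm:rep}
Axioms A1--A4 hold if and only if $\s$ has an expected identification value
representation.
\end{theorem}

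\section{Remarks on the Method}\label{sec:remarks}

Neither remark is used in the proof.

\hd{Finite and Infinite Algebras}
When $\Omega$ is finite, one fine experiment imitates all the others, and
formula \eqref{eq:index} below gives $\tau$ outright. In general one cannot
simply pass to the limit in that formula. Let $v$ be Shannon entropy, let
$\mu(W)=\frac12$, and let the fine experiment split $W$ into $n$ equally likely
parts while leaving its complement whole. The formula gives
$\tau(W)=\log2-\frac12\log n$, which diverges. This is why we use
Lemma~\ref{lem:linear}: it does not require the finite solutions to be bounded
or to agree with one another.

\hd{Functions of Partitions}
The argument also proves the additivity result that PP import from
\citet{GLa}. Let $\varphi$ be a real function on the finite partitions of $\U$
into nonempty events. Suppose that
$\varphi(\PP)+\varphi(\Q)=\varphi(\PP\wedge\Q)+\varphi(\PP\vee\Q)$ whenever
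$\PP$ is the finer partition on some event measurable with respect to both, and
$\Q$ is the finer on its complement. Here $\wedge$ is the coarsest common
refinement and $\vee$ the finest common coarsening. The exchange in the proof
of Lemma~\ref{lem:pool} is of this kind, so that lemma holds for $\varphi$.
Given finitely many partitions, let $\Q$ refine them all and let $\ell(W)$ be
the fall in $\varphi$ when the cells of $\Q$ inside $W$ are pooled. Then
$\nu(W)=\mu(W)\varphi(\Q)-\ell(W)$ satisfies
$\varphi(\PP)=\sum_{W\in\PP}\nu(W)$ for each of the given partitions. By
Lemma~\ref{lem:linear}, some $\nu$ does so for all partitions.

\appendix
\section{Proofs}
\subsection{Two Lemmas}

If $B$ is a nonempty union of cells of $\Q$, let $\Q/B$ be the partition
obtained by pooling those cells into the single cell $B$.

\begin{lemma}\label{lem:pool}
Assume A1 and A4. Fix $(A,\Q)\in\E$ and let $\ell(B)=v(A,\Q)-v(A,\Q/B)$. Then
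every coarsening $\PP$ of $\Q$ satisfies
\[
v(A,\PP)=v(A,\Q)-\sum_{P\in\PP}\ell(P).
\]
\end{lemma}

\begin{proof}
Write $\PP=\{P_1,\dots,P_n\}$. Set $\Q^0=\Q$ and $\Q^i=\Q^{i-1}/P_i$, so that
$\Q^n=\PP$. Exchanging the parts of $\Q$ and $\Q^i$ inside $P_i$ turns them
into $\Q/P_i$ and $\Q^{i-1}$. All four are available by (R1), so A4 gives
\[
v(A,\Q)+v(A,\Q^i)=v(A,\Q/P_i)+v(A,\Q^{i-1}).
\]
That is, $v(A,\Q^{i-1})-v(A,\Q^i)=\ell(P_i)$. Sum over $i$.
\end{proof}

\begin{lemma}\label{lem:linear}
A system of real linear equations, each involving finitely many unknowns, has a
solution if every finite subsystem does.
\end{lemma}

\begin{proof}
Regard the unknowns as a basis of a vector space $X$. Equation $i$ has a left
side $a_i\in X$ and a right side $b_i\in\R$, and a solution is a linear map
$X\to\R$ sending each $a_i$ to $b_i$. If a finite combination $\sum c_ia_i$ is
zero, applying a solution of the equations involved gives $\sum c_ib_i=0$.
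Hence $\sum c_ia_i\mapsto\sum c_ib_i$ is a well-defined linear map on the span
of the $a_i$. Extend a basis of this span to a basis of $X$, and send the added
vectors to zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rep}}

We treat events that differ by a null set as equal, and read inclusion and
disjointness accordingly. This is compatible with $\mu$ and with finite set
operations. For $e=(A,\PP)$, call a cell $P$ \emph{null} if $W_{A,P}$ is null,
and let
\[
I(e)=\{W_{A,P}\mid P\in\PP\text{ is not null}\}.
\]
By (E2) and \eqref{eq:union}, the events listed are pairwise disjoint, hence
distinct, and they cover $\U$. Axiom A3 says that $e\sim e'$ whenever
$I(e)=I(e')$.

\hd{The Axioms Imply the Representation}
By (R2), some $e_0\in\E$ has $I(e_0)=\{\U\}$. Take $v$ from A1 and subtract a
constant so that $v(e_0)=0$. With one unknown $\tau(W)$ for each non-null event
$W$, consider the system
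\begin{equation}\label{eq:system}
\sum_{W\in I(e)}\tau(W)\,\mu(W)=v(e)\qquad(e\in\E).
\end{equation}

We first solve the equations of finitely many experiments $e_1,\dots,e_k$.
Their identifiable sets generate a finite partition $\WW$ of $\U$. By (R2),
choose $(A,\Q)\in\E$ such that $I(A,\Q)$ consists of the non-null members of
$\WW$. Pooling the null cells of $\Q$ with one non-null cell does not change
$I(A,\Q)$, so by (R1) we may assume $\Q$ has no null cells. For
$W\in\bigcup_jI(e_j)$, put
\[
B(W)=\bigcup\{Q\in\Q\mid W_{A,Q}\subseteq W\}.
\]
Since $W$ is a union of members of $\WW$, \eqref{eq:union} gives
$W_{A,B(W)}=W$. For each $j$, every $W_{A,Q}$ lies in exactly one member of
$I(e_j)$. So $\PP_j=\{B(W)\mid W\in I(e_j)\}$ is a coarsening of $\Q$ with
$I(A,\PP_j)=I(e_j)$. By A3 and Lemma~\ref{lem:pool},
\[
v(e_j)=v(A,\PP_j)=v(A,\Q)-\sum_{W\in I(e_j)}\ell(B(W)).
\]
As $\sum_{W\in I(e_j)}\mu(W)=1$, all $k$ equations are solved by
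\begin{equation}\label{eq:index}
\tau(W)=v(A,\Q)-\frac{\ell(B(W))}{\mu(W)}.
\end{equation}

By Lemma~\ref{lem:linear}, the whole system \eqref{eq:system} has a solution
$\tau$. Set $\tau=0$ on null events. Then \eqref{eq:rep} equals
$\sum_e\pi(e)v(e)$, so it represents $\s$. The equation of $e_0$ is (T2).

For (T1), let $W\subseteq V$ with $\mu(V)>0$. If one of $W$ and $V\setminus W$
is null, the other equals $V$, and (T1) holds with equality. Otherwise (R2)
gives $e\in\E$ with $I(e)=\{W,\,V\setminus W,\,\U\setminus V\}$, the last event
being omitted if null. Pool the two cells that identify $W$ and $V\setminus W$
to obtain $e'\in\E$. By A2 and \eqref{eq:system},
\[
0\le v(e)-v(e')
=\tau(W)\mu(W)+\tau(V\setminus W)\mu(V\setminus W)-\tau(V)\mu(V).
\]
Dividing by $\mu(V)$ gives (T1).

\hd{The Representation Implies the Axioms}
We first check that the given $\tau$ respects our convention. If non-null sets
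$V,V'\in\Omega$ differ by a null set, the equality clause of (T1), applied to
$V\setminus V'\subseteq V$ and to $V'\setminus V\subseteq V'$, gives
$\tau(V)=\tau(V\cap V')=\tau(V')$. We may therefore define $v$ by
\eqref{eq:system}. Then $F(\pi)=\sum_e\pi(e)v(e)$ and $v(e)$ depends only on
$I(e)$, which gives A1 and A3.

Pooling two cells leaves $I(e)$ unchanged if either is null. Otherwise it
replaces two members of $I(e)$ by their union, which cannot raise $v$, by (T1).
Every coarsening is reached by finitely many such steps, so A2 holds.

Finally, $\PP_B\Q$ and $\Q_B\PP$ together have the same cells, counted with
multiplicity, as $\PP$ and $\Q$ together. Thus \eqref{eq:rep} gives the same
value to the two lotteries in A4. \hfill$\blacksquare$

\end{document}
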